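\documentclass[11pt]{article}
\usepackage{natbib,amssymb,amsmath,amsthm,geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{A short proof of the validity of PoSI intervals\\
for the design-independent target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider confidence intervals for a linear predictor whose regressors have
been chosen from the data. \cite{BLP} showed that their PoSI intervals cover
the design-independent target with asymptotic probability at least the nominal
one, conditionally on the design and uniformly in the parameters and in the
point of prediction. We derive this theorem from one elementary finite-sample
inequality. The argument also removes the assumption that the chi-square
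variance estimator has diverging degrees of freedom.

\medskip

{\footnotesize \textsc{AMS Mathematics Subject Classification 2010:} 62F25,
62J05.}
\end{abstract}

\section{Introduction and overview}

When the same data serve to choose a regression model and to fit it, the usual
confidence intervals can fall well short of their nominal level; see, e.g.,
\cite{LP05}. The PoSI intervals of \cite{Berk} protect against every selection
rule by being valid for all submodels at once. \cite{BLP}, henceforth BLP,
constructed such intervals for predictors, and distinguished two coverage
targets. The \emph{design-dependent} target is the best predictor in the
selected model with respect to the observed design, and it is covered by
construction. The \emph{design-independent} target is the best predictor in
that model with respect to the distribution of the regressors. The main theorem
of BLP, their Theorem 3.6, says that the same intervals cover this second
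target asymptotically. [We use the numbering of the December 2016 version of
that paper.]

The proof in BLP rests on their Lemma C.1, which compares the coverage
probabilities for the two targets, model by model and uniformly over all
interval lengths. It involves four auxiliary null sequences, two of them
obtained by diagonal arguments, and a uniform estimate for increments of the
normal distribution function at randomly rescaled arguments. We know of no
other proof of the theorem.

We show that this comparison can be bypassed. Multiplying the PoSI constant by
$c\in(0,1)$ retains at least the fraction $c^{p}$ of the guaranteed coverage,
where $p$ is the number of regressors, simply because the Gaussian density
decreases along rays. The constant is at least $1-\alpha$, so the part of the
interval that has been set aside is not negligible. It absorbs both the change
of target and the error in estimating the variance. This gives a finite-sample
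lower bound for the coverage probability that is free of the point of
prediction, and the theorem follows on letting $n\to\infty$ and then $c\to1$.

The individual ingredients have precedents. Closest is the proof of Theorem D.6
in BLP, which treats diverging $p$ under different conditions. There the
half-length of the interval is also split into a part for the noise and a part
for the change of target, but the variance is known and the room is created by
lengthening the interval by a fixed factor. The point of the present paper is
that for fixed $p$ the room can be found inside the original interval. We also
take from BLP the use of an auxiliary chi-square variable and the union bound
behind Lemma \ref{lem:K}, which they trace to a preprint version of
\cite{Berk}. The inequality for dilations of Gaussian measure is folklore.
Deterministic comparisons of sample and population least squares, like the one
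in Step 1 of Appendix \ref{app:B}, are developed systematically in \cite{KBB}.
For a general asymptotic theory of PoSI intervals see \cite{BPS}. No result
from these papers is used in our proofs.

Section \ref{sec:frame} sets up the model, the target, and the intervals.
Section \ref{sec:main} contains the theorem and the finite-sample inequality,
and Section \ref{sec:concl} concludes. The proofs are in Appendices \ref{app:A}
and \ref{app:B}.

\section{Confidence intervals for post-model-selection
predictors\label{sec:frame}}

\subsection{The framework}

The setting is that of Section 3 in BLP. Let
\[
Y=X\beta+U,\qquad U\sim N(0,\sigma^{2}I_{n}),
\]
with unknown $\beta\in\mathbb{R}^{p}$ and $0<\sigma<\infty$. The random
$n\times p$ matrix $X$ is independent of $U$ and has rank $p$ almost surely.
Its rows share a distribution whose matrix $\Sigma$ of uncentered second
moments is finite and positive definite. Neither $p$ nor $\Sigma$ depends on
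$n$. We write $P_{X}$ for the orthogonal projection on the column space of $X$,
and $\Vert\cdot\Vert$ for the Euclidean norm of a vector and the spectral norm
of a matrix.

For $r\in\mathbb{N}$ let $S_{r}$ be the square root of a $\chi^{2}_{r}/r$
variable, and put $S_{\infty}=1$. Thus $S_{r}>0$ almost surely,
$\mathbb{E}S_{r}^{2}=1$, and $S_{r}\to1$ in probability as $r\to\infty$. An
estimator $\hat{\sigma}$ is available which, given $X$, is independent of
$P_{X}Y$ and distributed as $\sigma S_{r}$, for some $r=r_{n}\in\mathbb{N}$.

A model is any subset $M$ of $\{1,\ldots,p\}$, and a model selection procedure
is any measurable rule $\hat{M}=\hat{M}(X,Y,\hat{\sigma}^{2})$ whose values are
models. The symbols $X[M]$, $v[M]$, and $\Sigma[M_{1},M_{2}]$ denote the
columns, coordinates, and block with the indicated indices; objects indexed by
the empty set are read as zero. Put
\[
\hat{\beta}_{M}=(X[M]'X[M])^{-1}X[M]'Y,\qquad
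\beta_{M}^{(\star)}=\beta[M]+(\Sigma[M,M])^{-1}\Sigma[M,M^{c}]\beta[M^{c}].
\]
For $x_{0}\in\mathbb{R}^{p}$, the design-independent target is
$x_{0}'[\hat{M}]\beta_{\hat{M}}^{(\star)}$.

Throughout, $\mathbb{P}$ abbreviates the conditional probability
$P_{n,\beta,\sigma}(\,\cdot\mid X)$ under the parameters $(\beta,\sigma)$. As in
BLP, convergence in probability of suprema of such conditional probabilities
refers to outer probability should they fail to be measurable.

\subsection{The various confidence intervals}

Fix $\alpha\in(0,1)$. Let $s_{M}=X[M](X[M]'X[M])^{-1}x_{0}[M]$, and let
$\bar{s}_{M}=s_{M}/\Vert s_{M}\Vert$, with $\bar{s}_{M}=0$ if $s_{M}=0$. Define
\[
Z=P_{X}U/\sigma,\qquad T=\max_{M}|\bar{s}_{M}'Z|.
\]
Given $X$, the vector $Z$ is standard Gaussian on the $p$-dimensional column
space of $X$. In the following definitions $X$ is held fixed,
$r\in\mathbb{N}\cup\{\infty\}$, and $S_{r}$ is independent of $Z$. The basic
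constant $K_{1}(x_{0},r)$ is the smallest $K\geq0$ with
\begin{equation}
\Pr(T\leq KS_{r})\geq1-\alpha. \label{eq:K1}
\end{equation}
BLP introduce four further constants, which do not require knowledge of $x_{0}$
outside the selected model. The first is
$K_{2}(x_{0}[M],M,r)=\sup\{K_{1}(x,r):x[M]=x_{0}[M]\}$. For the others, write
$V=Z/\Vert Z\Vert$ and $G=\Vert Z\Vert/S_{r}$. Then $V$ is uniform on the unit
sphere of the column space of $X$ and is independent of $G$. Let
$h(t)=\Pr(|u'V|>t)$, where $u$ is any unit vector in that space. [For $p>1$
this is the upper tail of the $Beta(1/2,(p-1)/2)$-distribution at $t^{2}$.] For
$t\geq0$ put
\[
F_{M}(t)=1-\min\Big[1,\ \Pr\Big(\max_{M_{\ast}\subseteq M}
|\bar{s}_{M_{\ast}}'V|>t\Big)+(2^{p}-2^{|M|})h(t)\Big].
\]
This function is nondecreasing, right-continuous, and equal to $1$ for
$t\geq1$. Hence there is a smallest $K\geq0$ with
$\mathbb{E}F_{M}(K/G)\geq1-\alpha$, which is called $K_{3}(x_{0}[M],M,r)$.
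Finally, $K_{4}(r)$ is $K_{3}$ for $M=\varnothing$, and the Scheff\'{e}
constant $K_{5}(r)$ is the $(1-\alpha)$-quantile of $G$. We need only the
following about these constants.

\begin{lem}
\label{lem:K} For all $x_{0}$, $M$, and $r$, each of $K_{2},\ldots,K_{5}$ is at
least $K_{1}$. If $x_{0}\neq0$, then $K_{1}\geq1-\alpha$.
\end{lem}

Given an estimator $\tilde{\sigma}$ of $\sigma$ and
$r^{\ast}\in\mathbb{N}\cup\{\infty\}$, the intervals to be studied are
\begin{equation}
CI(x_{0})=x_{0}'[\hat{M}]\hat{\beta}_{\hat{M}}\pm
K\Vert s_{\hat{M}}\Vert\tilde{\sigma}, \label{eq:CI}
\end{equation}
where $K$ is any one of $K_{1}(x_{0},r^{\ast})$,
$K_{2}(x_{0}[\hat{M}],\hat{M},r^{\ast})$,
$K_{3}(x_{0}[\hat{M}],\hat{M},r^{\ast})$, $K_{4}(r^{\ast})$, and
$K_{5}(r^{\ast})$.

\section{Coverage of the design-independent non-standard
target\label{sec:main}}

The two assumptions below are Conditions 3.3 and 3.4 of BLP. Limits are taken
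as $n\to\infty$.

\begin{cond}
\label{cond:M} For every $\delta>0$ and every $M\neq\{1,\ldots,p\}$,
\[
\rho_{n}(M,\delta):=\sup\big\{\mathbb{P}(\hat{M}=M):\beta\in\mathbb{R}^{p},\
\sigma>0,\ \Vert\beta[M^{c}]\Vert/\sigma\geq\delta\big\}=o_{p}(1).
\]
\end{cond}

\begin{cond}
\label{cond:X} $\sqrt{n}\,(X'X/n-\Sigma)=O_{p}(1)$.
\end{cond}

\begin{theo}
\label{theo:main} Let Conditions \ref{cond:M} and \ref{cond:X} hold, and
consider either of the following cases.

(a) $\tilde{\sigma}=\hat{\sigma}$ and $r^{\ast}=r$.

(b) $r^{\ast}=r_{n}^{\ast}\to\infty$ in $\mathbb{N}\cup\{\infty\}$, and
$\tilde{\sigma}$ is any estimator such that, for every $\delta>0$,
\begin{equation}
\sup_{\beta\in\mathbb{R}^{p},\sigma>0}
\mathbb{P}(|\tilde{\sigma}/\sigma-1|\geq\delta)=o_{p}(1). \label{eq:cons}
\end{equation}

\noindent Then, for each of the five choices of $K$ in (\ref{eq:CI}),
\[
\inf_{x_{0}\in\mathbb{R}^{p},\beta\in\mathbb{R}^{p},\sigma>0}
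\mathbb{P}\Big(x_{0}'[\hat{M}]\beta_{\hat{M}}^{(\star)}\in CI(x_{0})\Big)
\geq1-\alpha+o_{p}(1),
\]
where the remainder is a function of $X$ alone.
\end{theo}

Part (b) is Theorem 3.6(b) of BLP. Part (a) is their Theorem 3.6(a) without
their Condition 3.5, which requires $r\to\infty$. [Under that condition (a) is
a special case of (b).] Both parts follow from the next proposition, which
needs neither Condition \ref{cond:M} nor Condition \ref{cond:X}. With
$\kappa=\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)$, define
\[
B_{n}=\frac{\kappa\,\Vert X'X-n\Sigma\Vert}{\lambda_{\min}^{1/2}(X'X)},\qquad
D=B_{n}\Vert\beta[\hat{M}^{c}]\Vert/\sigma .
\]

\begin{prop}
\label{prop:finite} Let $\hat{M}$, $\tilde{\sigma}$, and $r^{\ast}$ be
arbitrary. Let $S$ be any random variable which, given $X$, is independent of
$Z$ and distributed as $S_{r^{\ast}}$. Then, for all $x_{0}$, $\beta$,
$\sigma$, all $c\in(0,1)$ and $\eta>0$, and each choice of $K$ in
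(\ref{eq:CI}),
\begin{equation}
\mathbb{P}\Big(x_{0}'[\hat{M}]\beta_{\hat{M}}^{(\star)}\in CI(x_{0})\Big)
\geq c^{p}(1-\alpha)-\mathbb{P}(\tilde{\sigma}/\sigma-cS<\eta)
-\mathbb{P}\big(D>(1-\alpha)\eta\big). \label{eq:finite}
\end{equation}
\end{prop}

The right-hand side of (\ref{eq:finite}) does not involve $x_{0}$, so
uniformity in $x_{0}$ requires no further argument. The two probabilities
subtracted there are the costs of estimating $\sigma$ and of changing the
target, respectively.

\begin{rem}
\normalfont\emph{(Conservative variance estimators)} The proof of Part (b) uses
(\ref{eq:cons}) only for the event $\tilde{\sigma}/\sigma<1-\delta$. Estimators
that overestimate $\sigma$ are therefore covered as well.
\end{rem}

\begin{rem}
\normalfont\emph{(Scope)} Our argument gives lower bounds on coverage, which is
what the theorem asserts. It does not reprove the two-sided comparison in Lemma
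C.1 of BLP. Nor does it replace their Theorem D.6, since the factor $c^{p}$
deteriorates as $p$ grows.
\end{rem}

\section{Conclusion\label{sec:concl}}

For a fixed number of regressors, PoSI intervals can be shortened slightly at a
cost in guaranteed coverage that is small uniformly over designs, points of
prediction, and degrees of freedom. They therefore tolerate any displacement of
the target that is negligible relative to the standard error. Under Conditions
\ref{cond:M} and \ref{cond:X}, the passage to the design-independent target is
such a displacement.

\appendix

\section{Appendix: Proofs for Section \ref{sec:frame}\label{app:A}}

\textbf{Proof of Lemma \ref{lem:K}:} That $K_{2}\geq K_{1}$ is part of the
definition. Write $T/S_{r}=GW$ with $W=\max_{M_{\ast}}|\bar{s}_{M_{\ast}}'V|$.
As $W\leq1$, we have $K_{5}\geq K_{1}$. A union bound over the $2^{p}-2^{|M|}$
models not contained in $M$ gives $\Pr(W\leq t)\geq F_{M}(t)$. Since $W$ and
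$G$ are independent, $\Pr(GW\leq K_{3})\geq\mathbb{E}F_{M}(K_{3}/G)\geq
1-\alpha$. Hence $K_{3}\geq K_{1}$ for every $M$, and in particular
$K_{4}\geq K_{1}$.

If $x_{0}\neq0$, then $s_{M}\neq0$ for the full model, so that $T\geq|N|$ for a
standard normal $N$ independent of $S_{r}$. The density of $|N|$ is less than
$1$, whence
\[
1-\alpha\leq\Pr(|N|\leq K_{1}S_{r})\leq K_{1}\mathbb{E}S_{r}\leq K_{1}.
\qquad\blacksquare
\]

\section{Appendix: Proofs for Section \ref{sec:main}\label{app:B}}

\textbf{Proof of Proposition \ref{prop:finite}:} For $x_{0}=0$ the target is
$0$ and the interval is $\{0\}$, so assume $x_{0}\neq0$. Write
$K_{1}=K_{1}(x_{0},r^{\ast})$.

\emph{Step 1.} We claim that
\begin{equation}
\big|x_{0}'[\hat{M}](\hat{\beta}_{\hat{M}}-\beta_{\hat{M}}^{(\star)})\big|
\leq\sigma\Vert s_{\hat{M}}\Vert(T+D). \label{eq:error}
\end{equation}
Let $M$ be the realized value of $\hat{M}$. Both sides vanish if $M$ is empty.
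Otherwise, extend $\beta_{M}^{(\star)}$ by zeros to $b\in\mathbb{R}^{p}$ and
put $v=\beta-b$. Then $v[M^{c}]=\beta[M^{c}]$, and $(\Sigma v)[M]=0$ by the
definition of $\beta_{M}^{(\star)}$. Therefore
\[
\lambda_{\min}(\Sigma)\Vert v\Vert^{2}\leq v'\Sigma v
=\beta[M^{c}]'(\Sigma v)[M^{c}]
\leq\lambda_{\max}(\Sigma)\Vert\beta[M^{c}]\Vert\,\Vert v\Vert,
\]
so $\Vert v\Vert\leq\kappa\Vert\beta[M^{c}]\Vert$. Next, $s_{M}=Xa$ for a
vector $a$ that vanishes outside $M$. Thus $a'\Sigma v=0$ and
$\Vert a\Vert\leq\Vert s_{M}\Vert/\lambda_{\min}^{1/2}(X'X)$. Now
\[
x_{0}'[M](\hat{\beta}_{M}-\beta_{M}^{(\star)})=s_{M}'(Y-Xb)
=s_{M}'U+a'X'Xv=\sigma s_{M}'Z+a'(X'X-n\Sigma)v.
\]
The last two terms are bounded in absolute value by $\sigma\Vert s_{M}\Vert T$
and $\sigma\Vert s_{M}\Vert D$, respectively, which is (\ref{eq:error}).

\emph{Step 2.} Let $\phi_{p}$ be the standard Gaussian density on the column
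space of $X$. For any Borel set $A$ in that space,
\[
\mathbb{P}(Z\in cA)=c^{p}\int_{A}\phi_{p}(cz)\,dz
\geq c^{p}\int_{A}\phi_{p}(z)\,dz=c^{p}\,\mathbb{P}(Z\in A).
\]
Since $T$ is positively homogeneous in $Z$, this gives
$\mathbb{P}(T\leq ct)\geq c^{p}\,\mathbb{P}(T\leq t)$ for all $t\geq0$.
Conditioning on $S$ and using (\ref{eq:K1}), we obtain
\begin{equation}
\mathbb{P}(T\leq cK_{1}S)\geq c^{p}(1-\alpha). \label{eq:shrink}
\end{equation}

\emph{Step 3.} Suppose that $T\leq cK_{1}S$, that
$\tilde{\sigma}/\sigma-cS\geq\eta$, and that $D\leq(1-\alpha)\eta$. Because
$1-\alpha\leq K_{1}\leq K$ by Lemma \ref{lem:K},
\[
T+D\leq K_{1}(cS+\eta)\leq K\tilde{\sigma}/\sigma,
\]
and the target is covered in view of (\ref{eq:error}). By (\ref{eq:shrink}),
the probability that all three inequalities hold is at least the right-hand
side of (\ref{eq:finite}). $\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{theo:main}:} For $t>0$ and $L>0$,
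\[
\sup_{\beta,\sigma}\mathbb{P}(D>t)\leq\mathbf{1}(B_{n}>L)
+\sum_{M\neq\{1,\ldots,p\}}\rho_{n}(M,t/L).
\]
The sum is $o_{p}(1)$ by Condition \ref{cond:M}. By Condition \ref{cond:X},
$B_{n}=\kappa\Vert\sqrt{n}(X'X/n-\Sigma)\Vert/\lambda_{\min}^{1/2}(X'X/n)$ is
$O_{p}(1)$. As $L$ is arbitrary, the left-hand side is $o_{p}(1)$. Let
$\Delta_{n}=\Delta_{n}(X)$ be the positive part of the difference between
$1-\alpha$ and the infimum in the theorem. For fixed $c$ and $\eta$,
Proposition \ref{prop:finite} now yields
\begin{equation}
0\leq\Delta_{n}\leq1-c^{p}+\sup_{\beta,\sigma}
\mathbb{P}(\tilde{\sigma}/\sigma-cS<\eta)+o_{p}(1). \label{eq:deficit}
\end{equation}
It suffices to show that $\Delta_{n}\leq\varepsilon+o_{p}(1)$ for every
$\varepsilon>0$. Fix $c\in(0,1)$ with $1-c^{p}\leq\varepsilon/2$.

(a) Take $S=\hat{\sigma}/\sigma$. The supremum in (\ref{eq:deficit}) is at most
$\sup_{k\in\mathbb{N}}\Pr((1-c)S_{k}<\eta)$. This is below $\varepsilon/2$ for
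small $\eta$, because each $S_{k}$ is positive and $S_{k}\to1$ in probability.

(b) Take $S$ distributed as $S_{r^{\ast}}$ and independent of everything else,
enlarging the probability space if necessary, and take $\eta=(1-c)/3$. If
$\tilde{\sigma}/\sigma\geq1-\eta$ and $S\leq1+\eta$, then
$\tilde{\sigma}/\sigma-cS\geq1-c-2\eta=\eta$. Hence the supremum in
(\ref{eq:deficit}) is at most
\[
\sup_{\beta,\sigma}\mathbb{P}(\tilde{\sigma}/\sigma<1-\eta)
+\Pr(S_{r^{\ast}}>1+\eta),
\]
which is $o_{p}(1)$ by (\ref{eq:cons}) and because $r^{\ast}\to\infty$.
$\blacksquare$

\begin{thebibliography}{9}

\bibitem[Bachoc et~al.(2019)]{BLP}
\textsc{Bachoc, F., Leeb, H.} and \textsc{P\"{o}tscher, B.~M.} (2019).
Valid confidence intervals for post-model-selection predictors.
\emph{Ann. Statist.} \textbf{47} 1475--1504. arXiv:1412.4605.

\bibitem[Bachoc et~al.(2020)]{BPS}
\textsc{Bachoc, F., Preinerstorfer, D.} and \textsc{Steinberger, L.} (2020).
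Uniformly valid confidence intervals post-model-selection.
\emph{Ann. Statist.} \textbf{48} 440--463.

\bibitem[Berk et~al.(2013)]{Berk}
\textsc{Berk, R., Brown, L., Buja, A., Zhang, K.} and \textsc{Zhao, L.} (2013).
Valid post-selection inference.
\emph{Ann. Statist.} \textbf{41} 802--837.

\bibitem[Kuchibhotla et~al.(2018)]{KBB}
\textsc{Kuchibhotla, A.~K., Brown, L.~D., Buja, A., George, E.~I.} and
\textsc{Zhao, L.} (2018).
Uniform-in-submodel bounds for linear regression in a model free framework.
arXiv:1802.05801.

\bibitem[Leeb and P\"{o}tscher(2005)]{LP05}
\textsc{Leeb, H.} and \textsc{P\"{o}tscher, B.~M.} (2005).
Model selection and inference: Facts and fiction.
\emph{Econometric Theory} \textbf{21} 21--59.

\end{thebibliography}

\end{document}
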